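# Diagonal restrictions of weight one Eisenstein series in degrees four and six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang asked whether the diagonal restrictions of coherent Hilbert Eisenstein series of parallel weight one span the elliptic modular forms. Over real quadratic fields the answer is negative in general. We show that it is positive in degrees four and six, for the trivial character and every squarefree level at which such series exist. We first average over the maximal tori of a definite orthogonal group over a real quadratic field, and then compute with cycle integrals twisted by genus characters.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Average over the tori of an orthogonal group. 4. Restriction from real quadratic fields.

## 1. Introduction

A construction of Hecke [He] attaches Hilbert modular forms of weight one to CM fields. Let $F$ be a totally real field of degree $d$ with different $\mathfrak d_F$. Let $K/F$ be a CM extension unramified at all finite places, with quadratic character $\chi$. Let $\mathfrak N$ be a product of distinct primes of $F$ inert in $K$, with $\chi(\mathfrak N\mathfrak d_F)=1$. We call $(K,\mathfrak N)$ a *coherent pair* of degree $d$ and level $N$, where $N\mathbb Z=\mathfrak N\cap\mathbb Z$. The diagonal restriction of its Eisenstein series is

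$$
f_{K,\mathfrak N}(\tau)=2^{1-d}L(0,\chi)+\sum_{0\ll\nu\in\mathfrak N\mathfrak d_F^{-1}}\rho(\nu\mathfrak d_F\mathfrak N^{-1})\,e^{2\pi i\operatorname{tr}(\nu)\tau},
$$

where $\rho(\mathfrak c)$ counts the integral ideals of $K$ of relative norm $\mathfrak c$. For even $d$ it lies in the space $M_d(N)$ of modular forms of weight $d$ on $\Gamma_0(N)$. Let $\mathcal S_d(N)$ be the span of these forms, over all coherent pairs of degree $d$ and level $N$.

Yang [Ya] studied these restrictions, together with their ramified analogues, and asked whether they span the whole space. For the trivial character, we take the question in the form: is $\mathcal S_d(N)=M_d(N)$?

**Earlier work.** Li [Li] treated $d=2$. There the span is governed by the non-vanishing of central $L$-values of weight two eigenforms, and it is in general a proper subspace. In higher weight, Kohnen and Zagier [KZ] studied restrictions of Eisenstein series of real quadratic fields. Bogo and Li [BL] proved spanning results for restrictions of theta series over quadratic and cubic fields. We show that the obstruction found by Li disappears in the next two even degrees.

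**Theorem** (Theorem 4.5)**.** *Let $N$ be squarefree. Then $\mathcal S_4(N)=M_4(N)$. If $N>1$, then also $\mathcal S_6(N)=M_6(N)$.*

The condition $N>1$ is necessary, since a coherent pair of degree six and level one would give an even unimodular positive definite lattice of rank $12$. Other degrees and non-trivial characters are not treated here.

**A seesaw.** Write $d=2k$. We only use fields $F$ containing a real quadratic field $F_0$. By restriction of scalars, $K$ becomes a quadratic space $V$ of dimension $2k$ over $F_0$. This gives the seesaw [Ku]

$$
\begin{array}{ccc}
\mathrm O(V)&&\mathrm{SL}_2(F)\\
|&\times&|\\
K^1&&\mathrm{SL}_2(F_0).
\end{array}
$$

Branchereau [Br] uses its split counterpart over $\mathbb Q$ to write diagonal restrictions as torus periods of a theta series. We fix $V$ and vary the torus $K^1$, by letting a generator of $K$ run through the lattice points of $\mathfrak{so}(V)$. A squarefree sieve shows that the resulting averages tend to genus theta series over $F_0$.

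These are Eisenstein series of weight $k$ whose character is the discriminant character of $V$. We can choose it to be a non-trivial genus character. The restrictions then detect a newform $g$ through central values of quadratic twists of $g$, so the vanishing of $L(g,k)$ does no harm.

## 2. Preliminaries

From now on $k\in\{2,3\}$ and $N$ is squarefree, with $N>1$ if $k=3$.

**Lattices and theta series.** A *lattice* over a totally real field $F$ is a finitely generated projective $\mathcal O_F$-module $L$ with a totally positive definite quadratic form $Q\colon L\to\mathfrak d_F^{-1}$. We put
$$\langle x,y\rangle=Q(x+y)-Q(x)-Q(y),\qquad L^*=\{x:\langle x,L\rangle\subset\mathfrak d_F^{-1}\}.$$
The theta series is $\theta_L(z)=\sum_{x\in L}e^{2\pi i\operatorname{tr}(Q(x)z)}$, and a superscript $\Delta$ denotes diagonal restriction. If $F_0\subset F$, then $(L,\operatorname{tr}_{F/F_0}Q)$ is a lattice over $F_0$ with the same $L^*$ and the same $\theta_L^\Delta$.

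**Hermitian lattices.** A *Hermitian lattice of type* $(K,\mathfrak N)$ is a fractional ideal $\mathfrak a$ of $K$ with a form $Q(x)=\lambda x\bar x$, where $\lambda\in F$ is totally positive and $\lambda\mathrm N_{K/F}\mathfrak a=\mathfrak N\mathfrak d_F^{-1}$. The last condition is equivalent to $\mathfrak a^*=\mathfrak N^{-1}\mathfrak a$.

By class field theory, such lattices exist exactly when $\chi(\mathfrak N\mathfrak d_F)=1$. Any two of the same type are locally isomorphic, because units are norms in an unramified extension. The map $(\mathfrak a,\lambda,x)\mapsto x\mathfrak a^{-1}$ identifies the isomorphism classes of triples with $Q(x)=\nu$ and the integral ideals of norm $\nu\mathfrak d_F\mathfrak N^{-1}$. This gives Hecke's identity

$$
f_{K,\mathfrak N}=\frac1{|\mu_K|}\sum_{(\mathfrak a,\lambda)/\simeq}\theta^\Delta_{\mathfrak a},\tag{2.1}
$$

where $\mu_K$ is the group of roots of unity of $K$.

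**Eisenstein series over a real quadratic field.** A pair $(D_1,D_2)$ of coprime fundamental discriminants is *admissible* if:

- both are different from $1$, prime to $2N$, and of sign $(-1)^k$;
- $\chi_{D_1}(p)=\chi_{D_2}(p)$ for all $p\mid N$.

Put $D=D_1D_2$, $F_0=\mathbb Q(\sqrt D)$ and $\mathcal O=\mathcal O_{F_0}$. Every $p\mid N$ splits as $\mathfrak p\mathfrak p'$. The character $\eta$ of $F_0(\sqrt{D_1})/F_0$ is unramified at all finite places, and $\eta(\mathfrak p)=\eta(\mathfrak p')=\chi_{D_1}(p)$.

For $x=(\gamma:\delta)\in\mathbb P^1(F_0)$, let $\mathfrak a=\gamma\mathcal O+\delta\mathcal O$. We write $x\equiv\infty\pmod{\mathfrak p}$ if $\gamma\in\mathfrak p\mathfrak a$. Let $W=\bigotimes_{\mathfrak p\mid N}\mathbb C^2$ be the space of functions on $\mathbb P^1(F_0)$ that depend only on which of these congruences hold for $\mathfrak p\mid N$. In each factor, the first coordinate is the value at $x\equiv\infty$. For $w\in W$ set

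$$
E_w(z,s)=\sum_{x\in\mathbb P^1(F_0)}w(x)\,\frac{\eta(\mathfrak a)\,\mathrm N\mathfrak a^{k+2s}\,\mathrm N(\operatorname{Im}z)^s}{\mathrm N(\gamma z+\delta)^k\,|\mathrm N(\gamma z+\delta)|^{2s}} .
$$

Its value $E_w$ at $s=0$, defined by continuation if $k=2$, is a holomorphic Hilbert modular form of weight $k$. Its constant term at the cusp corresponding to $x$ is a non-zero multiple of $w(x)$.

**Local models.** A *model* at a finite prime $\mathfrak p$ of $F_0$ consists of:

- an unramified étale $F_{0,\mathfrak p}$-algebra $A$ of degree $k$;
- an unramified quadratic étale $A$-algebra $B$, such that the number $r$ of primes of $A$ inert in $B$ satisfies $(-1)^r=\eta(\mathfrak p)$;
- a product $\mathfrak n$ of distinct inert primes, with $\mathfrak n=(1)$ if $\mathfrak p\nmid N$.

It defines the lattice $L_\mathfrak p=\mathcal O_B$ with the form $\operatorname{tr}_{A/F_{0,\mathfrak p}}(\lambda x\bar x)$, where $\lambda$ generates $\mathfrak n\mathfrak d_{F_0}^{-1}$. The discriminant character of this lattice is $\eta_\mathfrak p$.

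The Weil index of $L_\mathfrak p$ is the normalized Gauss sum of $L_\mathfrak p^*/L_\mathfrak p$. The norm form of a quadratic extension of finite fields has normalized Gauss sum $-1$. Hence the Weil index is
$$\sigma_\mathfrak p=(-1)^{\#\{\text{primes dividing }\mathfrak n\}}.$$

For $\mathfrak p\mid p\mid N$, write $\mathrm N\mathfrak n=p^{j_\mathfrak p}$. The following values of $(j_\mathfrak p,\sigma_\mathfrak p)$ occur:

$$
\begin{aligned}
k=2:&\quad (0,+),\ (1,-),\ (2,\eta(\mathfrak p));\\
k=3:&\quad (0,+),\ (1,-),\ (2,+),\ (2,-).
\end{aligned}\tag{2.2}
$$

Indeed, $(2,+)$ uses two primes of degree one and $(2,-)$ uses one prime of degree two. If $j_\mathfrak p<k$, a remaining factor of $A$ can be used to adjust the parity of $r$.

**Genera and Siegel's formula.** Choose a model at every finite prime, subject to

$$
\prod_{\mathfrak p\mid N}\sigma_\mathfrak p=(-1)^k,\qquad j_\mathfrak p+j_{\mathfrak p'}\geq1\quad\text{for all }p\mid N.\tag{2.3}
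$$

At one prime $\mathfrak p_0\nmid2N$ we take $A$ to be a field. Positive definite forms of rank $2k$ at the two real places have Weil indices with product $(-1)^k$. So the product formula holds, and the $L_\mathfrak p$ are the completions of the lattices in a genus $\mathcal G$ over $F_0$. We call such a genus *admissible*. The determinant of its quadratic space is $|D_1|$ modulo squares.

Let $\theta_\mathcal G$ be the average of the $\theta_L$ over the classes in $\mathcal G$, with weights proportional to $|\mathrm O(L)|^{-1}$. The Siegel–Weil formula for definite spaces [Si, KR] states that

$$
\theta_\mathcal G=E_w,\qquad w=\bigotimes_{\mathfrak p\mid N}\,(1,\sigma_\mathfrak p\,p^{-j_\mathfrak p}).\tag{2.4}
$$

The second coordinate is the Weil index times $[L_\mathfrak p^*:L_\mathfrak p]^{-1/2}$.

**Lemma 2.1.** *Every $E_w$ is a linear combination of series $\theta_\mathcal G$ with $\mathcal G$ admissible.*

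*Proof.* Fix $p\mid N$ and put $v_j^\pm=(1,\pm p^{-j})$. Any two distinct vectors of this form are linearly independent.

Suppose that $k=3$, or that $k=2$ and $\eta(\mathfrak p)=-1$. Then $\{v_1^-,v_2^-\}\otimes\{v_1^-,v_2^-\}$ is a basis of $\mathbb C^2\otimes\mathbb C^2$ allowed by (2.2). If $k=2$ and $\eta(\mathfrak p)=1$, use instead the basis
$$v_0^+\otimes v_2^+,\quad v_2^+\otimes v_0^+,\quad v_2^+\otimes v_2^+,\quad v_1^-\otimes v_1^-.$$
All these vectors have $\sigma_\mathfrak p\sigma_{\mathfrak p'}=1$.

If $k=3$, replace the basis at one prime $p\mid N$ by $\{v_0^+,v_2^+\}\otimes\{v_1^-,v_2^-\}$, for which $\sigma_\mathfrak p\sigma_{\mathfrak p'}=-1$. The tensor product over $p\mid N$ is then a basis of $W$ whose members satisfy (2.3). ∎

**Counting integers.** The *size* of an algebraic number is the largest absolute value of its conjugates. In a fixed field of degree $n$, a coset of an ideal $\mathfrak c$ contains $O(R^n/\mathrm N\mathfrak c+1)$ elements of size at most $R$. The ideal itself contains $O(R^n/\mathrm N\mathfrak c)$ non-zero such elements. In any field of bounded degree, the number of ideals whose norm divides a positive integer $t$ is $O_\varepsilon(t^\varepsilon)$.

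## 3. Average over the tori of an orthogonal group

Fix an admissible genus $\mathcal G$, with quadratic space $V$. Implied constants in this section may depend on $\mathcal G$ and $\varepsilon$.

**Skew endomorphisms.** Let $\mathfrak g=\mathfrak{so}(V)$, and for $L\in\mathcal G$ let $\mathfrak g(L)=\{X\in\mathfrak g:XL\subset L\}$. This is a $\mathbb Z$-lattice of rank $m=2k(2k-1)$, with Euclidean norm given by $\|X\|^2=-\operatorname{tr}_{F_0/\mathbb Q}\operatorname{tr}(X^2)$. Its covolume depends only on $\mathcal G$. The characteristic polynomial of $X$ is $f_X(x^2)$, where
$$f_X(y)=y^k+c_1y^{k-1}+\dots+c_k .$$
We put $\delta(X)=\operatorname{disc}f_X$.

An element $X\in\mathfrak g(L_\mathfrak p)$ is *good at* $\mathfrak p$ if $f_X(x^2)$ is separable and the algebras $B=F_{0,\mathfrak p}[X]$ and $A=F_{0,\mathfrak p}[X^2]$ satisfy the following conditions.

1. The extension $B/A$ is unramified and $\mathcal O_B$ preserves $L_\mathfrak p$.
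2. We have $L_\mathfrak p^*=\mathfrak n^{-1}L_\mathfrak p$, where $\mathfrak n$ is a product of distinct primes of $A$ inert in $B$.
3. If $\mathfrak p=\mathfrak p_0$, then $A$ is a field.

Let $n_L(H)$ be the number of $X\in\mathfrak g(L)$ with $\|X\|\le H$ that are good at every prime.

**Lemma 3.1.** *For every $H$, the form $\sum_{L\in\mathcal G/\simeq}n_L(H)\,|\mathrm O(L)|^{-1}\theta_L^\Delta$ lies in $\mathcal S_{2k}(N)$.*

*Proof.* This form equals $\sum\theta_L^\Delta/|\operatorname{Aut}(L,X)|$, summed over the isomorphism classes of pairs $(L,X)$ counted above.

For such a pair, $f_X$ is irreducible by condition 3. Since $X$ is skew for a totally definite form, $K=F_0[X]$ is a CM field with real subfield $F=F_0[X^2]$. Conditions 1 and 2 make $L$ a Hermitian lattice of some type $(K,\mathfrak N)$. The pair $(K,\mathfrak N)$ is coherent, and it has level $N$ by (2.3).

Group the pairs according to $f_X$ and $\mathfrak N$. Isomorphisms of pairs are the $K$-linear isometries, so $\operatorname{Aut}(L,X)=\mu_K$. If one Hermitian lattice of type $(K,\mathfrak N)$ occurs in a group, then all do. Indeed, they are locally isomorphic, and $\|X\|$ depends only on $f_X$. By (2.1), each group contributes exactly $f_{K,\mathfrak N}$. ∎

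**Local densities.** Let $\mu_\mathfrak p$ be the probability that an element of $\mathfrak g(L_\mathfrak p)$ is good. It depends only on $\mathcal G$.

**Lemma 3.2.**

1. *The good set at $\mathfrak p$ is open and non-empty, and its boundary has measure zero.*
2. *If $\mathfrak p\nmid 2N\mathfrak p_0$, the polynomial $f_X(x^2)$ is separable, and $\mathfrak p^2\nmid\delta(X)$, then $X$ is good at $\mathfrak p$.*
3. *The probability that $\mathfrak p^2\mid\delta(X)$ is $O(\mathrm N\mathfrak p^{-2})$.*

*In particular $\prod_\mathfrak p\mu_\mathfrak p>0$.*

*Proof.* (1) Suppose that $f_X(x^2)$ is separable. Every $X'$ near $X$ can be conjugated into $F_{0,\mathfrak p}[X]$ by an isometry near the identity. So goodness is locally constant outside a hypersurface. In the model defining $L_\mathfrak p$, any $x\in\mathcal O_B$ with $\bar x=-x$ that generates $B$ is good.

(2) The order $\mathcal O_\mathfrak p[X^2]$ is maximal. Over each of its factors, $L_\mathfrak p$ is a self-dual binary lattice. As $\mathfrak p$ is odd, this lattice has an orthogonal basis $e_1,e_2$ whose norms differ by a unit $u$. The skew endomorphisms are then the multiples of the map $J$ given by $Je_1=e_2$ and $Je_2=-ue_1$. Since $J^2=-u$, the extension $B/A$ is unramified, and its maximal order is generated by $J$. Condition 2 holds with $\mathfrak n=(1)$.

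(3) Over $\overline{\mathbb Q}$ we have $\mathfrak{so}_4\simeq\mathfrak{sl}_2\times\mathfrak{sl}_2$ and $\mathfrak{so}_6\simeq\mathfrak{sl}_4$. Up to a constant, $\delta$ is the product of the discriminants of the characteristic polynomials on the simple factors. These are irreducible, so the hypersurface $\delta=0$ is reduced.

Modulo a large prime $\mathfrak p$, its singular points therefore have density $O(\mathrm N\mathfrak p^{-2})$. Its smooth points have density $O(\mathrm N\mathfrak p^{-1})$, and a proportion $\mathrm N\mathfrak p^{-1}$ of their lifts satisfy $\mathfrak p^2\mid\delta$. ∎

**Large primes.** We first count polynomials whose discriminant has a large square factor, and then the elements $X$ with a given polynomial.

**Lemma 3.3.** *Consider the $X\in\mathfrak g(L)$ with $\|X\|\le H$, with $f_X(x^2)$ separable, and with $\mathfrak p^2\mid\delta(X)$ for some prime of norm greater than $H$. They have $O(H^{2k^2-1+\varepsilon})$ distinct polynomials $f_X$.*

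*Proof.* The coefficient $c_i$ has size $O(H^{2i})$. Moreover $c_k=\det X=|D_1|P^2$, where $P$ is a multiple of the Pfaffian and has size $O(H^k)$. After multiplying $X$ by a fixed integer we may assume that $P\in\mathcal O$.

Let $k=2$. Then $\delta=c_1^2-4D_1P^2$ is the relative norm of $\xi=c_1+2P\sqrt{D_1}$. This is a non-zero integer of size $O(H^2)$ in the quartic field $F_0(\sqrt{D_1})$. If $\mathfrak p^2\mid\delta$, then $\xi$ lies in one of at most three ideals of norm $\mathrm N\mathfrak p^2$. The number of such $\xi$ is
$$\ll\sum_{\mathrm N\mathfrak p>H}H^8\,\mathrm N\mathfrak p^{-2}\ll H^7.$$

Let $k=3$. The numbers of possible values of $c_1$, $c_2$ and $P$ are $O(H^4)$, $O(H^8)$ and $O(H^6)$. We must show that $O(H^{17+\varepsilon})$ triples occur.

*The range $H<\mathrm N\mathfrak p\le H^4$.* View $\delta$ as a cubic in $c_2$, with leading coefficient $-4$. Its discriminant $\delta'(c_1,P)$ is a non-zero polynomial, as one sees at $c_1=0$. The triples with $\delta'=0$ number $O(H^{14})$.

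Fix $(c_1,P)$ with $\delta'\neq0$. If $\mathfrak p\nmid\delta'$, then $c_2$ lies in at most three classes modulo $\mathfrak p^2$. Only $O(1)$ primes in our range divide $\delta'$, and for these $c_2$ lies in at most three classes modulo $\mathfrak p$. This leaves $O(H^7)$ values of $c_2$, hence $O(H^{17})$ triples.

*The range $\mathrm N\mathfrak p>H^4$.* We have $27\delta=4I^3-J^2$, where
$$I=c_1^2-3c_2,\qquad J=-c_1^3+3c_1I+27|D_1|P^2 .$$
Since $f_X$ has distinct real roots at both real places, $\delta$ is totally positive. In particular $I\neq0$. Fix $I$. We count the possible $J$, which have size $O(H^6)$.

If $\mathfrak p\nmid I$, then $J$ lies in at most two classes modulo $\mathfrak p^2$. Only $O(1)$ primes in our range divide $I$, and these must also divide $J$. So the primes with $H^4<\mathrm N\mathfrak p\le H^8$ give $O(H^8)$ values of $J$.

Suppose that $\mathrm N\mathfrak p>H^8$. The norm of $27\delta$ is $O(H^{24})$. By finiteness of the class number and the unit theorem, we can write $27\delta=ut^2$, with $t\in F_0$ and with $u\in\mathcal O$ totally positive of size $O(H^4)$. There are $O(H^8)$ choices of $u$. For each of them, $J+t\sqrt{-u}$ is an integer of relative norm $4I^3$ in the CM field $F_0(\sqrt{-u})$. There are $O(H^\varepsilon)$ such integers, since each is determined up to a root of unity by the ideal it generates.

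Altogether $O(H^{16+\varepsilon})$ pairs $(I,J)$ occur. Let $r(I,J)$ count all triples in our box with invariants $(I,J)$. Then $\sum r(I,J)^2$ is at most the number of solutions of
$$3I(c_1-c_1')=c_1^3-c_1'^3-27|D_1|(P^2-P'^2).$$
There are three cases.

- If $c_1=c_1'$, then $P'=\pm P$. This gives $O(H^{18})$ solutions.
- If $c_1\ne c_1'$ and $P^2=P'^2$, then $I$ is determined by the other variables. This gives $O(H^{14})$ solutions.
- Otherwise $I$ is again determined, and $c_1-c_1'$ divides the non-zero number $27D_1(P^2-P'^2)$. This gives $O(H^{16+\varepsilon})$ solutions.

By Cauchy–Schwarz, the number of triples in this range is $\ll(H^{16+\varepsilon}H^{18})^{1/2}\ll H^{17+\varepsilon}$. ∎

Fix $0\ne v\in L$ and a basis of $V$, and put $\kappa(X)=\det(v,Xv,\dots,X^{2k-1}v)$. For $X\in\mathfrak g(L)$ and $\mathfrak p$ outside a fixed finite set, $\mathfrak p\nmid\kappa(X)$ means that $L_\mathfrak p=\mathcal O_\mathfrak p[X]v$. Let $Y$ exceed the norms of the primes in this set and of the primes dividing $2N\mathfrak p_0$.

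**Lemma 3.4.** *The polynomials $\delta$ and $\kappa$ on $\mathfrak g$ are coprime.*

*Proof.* We work over $\overline{\mathbb Q}$. Choose a monic $f$ of degree $k$ with a double root and with $f(0)\ne0$. On $\overline{\mathbb Q}[x]/(f(x^2))$, pair $u$ and $u'$ by taking the coefficient of $x^{2k-2}$ in the reduction of $u(x)u'(-x)$. This form is symmetric, and it is non-degenerate because $x$ is a unit. Multiplication by $x$ is skew and has a cyclic vector.

The group $\mathrm O(V)$ permutes the components of $\delta=0$ transitively. So every component contains an element with a cyclic vector, which we may take to be anisotropic. The group $\mathrm{SO}(V)$ preserves each component and is transitive on anisotropic lines. Hence $\kappa$ does not vanish identically on any component. ∎

**Lemma 3.5.** *Fix a polynomial $f$. There are $O(H^{2k(k-1)+\varepsilon})$ elements $X\in\mathfrak g(L)$ with $\|X\|\le H$ and $f_X=f$ such that:*

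- *$X$ is good at all primes of norm at most $Y$;*
- *no prime of norm greater than $Y$ divides both $\delta(X)$ and $\kappa(X)$.*

*Proof.* Let $K=F_0[x]/(f(x^2))$, with real subfield $F$. The map $u\mapsto u(X)v$ identifies $K$ with $V$. The quadratic form becomes $\operatorname{tr}_{F/F_0}(\lambda u\bar u)$ for some $\lambda\in F$, and $L$ becomes a lattice $\Lambda\supset\mathcal O[x]$. The pair $(\lambda,\Lambda)$ determines $X$ up to conjugation by the finite group $\mathrm O(L)$.

The element $\lambda$ is determined by the numbers $\langle X^{2i}v,v\rangle$ for $0\le i<k$. These lie in $\mathfrak d_{F_0}^{-1}$ and have size $O(H^{2i})$. So there are $O(H^{2k(k-1)})$ choices of $\lambda$.

Given $\lambda$, the index $t=[\Lambda:\mathcal O[x]]$ is determined by comparing covolumes, and $t\ll H^{O(1)}$. If $\mathrm N\mathfrak p>Y$ and $\mathfrak p\mid\operatorname{disc}f$, then $\mathfrak p\nmid\kappa(X)$, so $\Lambda_\mathfrak p=\mathcal O_\mathfrak p[x]$. At every other prime $X$ is good, by hypothesis or by Lemma 3.2. There $\Lambda_\mathfrak p$ is the inverse of an integral ideal. Hence $\Lambda$ is determined by an ideal of $\mathcal O_K$ whose norm divides $t$, and there are $O(H^\varepsilon)$ such ideals. ∎

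**Proposition 3.6.** *For every admissible pair $(D_1,D_2)$ and every $w\in W$, we have $E_w^\Delta\in\mathcal S_{2k}(N)$.*

*Proof.* The number of $X\in\mathfrak g(L)$ with $\|X\|\le H$ is asymptotic to $cH^m$, where $c>0$ depends only on $\mathcal G$. By Lemma 3.2(1), those that are good at all primes of norm at most $Y$ have density $\prod_{\mathrm N\mathfrak p\le Y}\mu_\mathfrak p$. By Lemma 3.2(2), such an $X$ is good everywhere unless it falls into one of three sets.

1. Some $\mathfrak p$ with $Y<\mathrm N\mathfrak p\le H$ satisfies $\mathfrak p^2\mid\delta(X)$. Each class modulo $\mathfrak p^2\mathfrak g(L)$ has $O((H/\mathrm N\mathfrak p)^m)$ points in the ball. By Lemma 3.2(3), this set has $O(H^m/Y)$ elements.

2. Some prime of norm greater than $Y$ divides both $\delta(X)$ and $\kappa(X)$. Ekedahl's sieve [Ek; Bh, Theorem 3.3] states that the lattice points which reduce into a fixed subscheme of codimension at least two, modulo some prime greater than $Y$, have upper density tending to $0$ as $Y\to\infty$. By Lemma 3.4 it applies here, after restriction of scalars to $\mathbb Q$.

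3. The element $X$ is not in the second set, and $\mathfrak p^2\mid\delta(X)$ for some $\mathfrak p$ with $\mathrm N\mathfrak p>H$. By Lemmas 3.3 and 3.5, this set has $O(H^{m-1+\varepsilon})$ elements.

Letting $H\to\infty$ and then $Y\to\infty$, we obtain
$$n_L(H)\sim cH^m\prod_\mathfrak p\mu_\mathfrak p .$$
The constant is positive and independent of $L$. Divide the form in Lemma 3.1 by $H^m$ and let $H\to\infty$. Since $\mathcal S_{2k}(N)$ is finite-dimensional, it contains $\theta_\mathcal G^\Delta$. The proposition now follows from Lemma 2.1. ∎

## 4. Restriction from real quadratic fields

It remains to show that the forms $E_w^\Delta$ span $M_{2k}(N)$ as $F_0$ varies. Fix a divisor $M$ of $N$. We write $L^{(M)}$ for an $L$-function without its Euler factors at the primes dividing $M$.

### 4.1. A choice of weights

Let $(D_1,D_2)$ be admissible, and choose $\beta$ modulo $2N$ with $\beta^2\equiv D\pmod{4N}$. For $p\mid N$, label the primes above $p$ so that $(\sqrt D-\beta)/2\in\mathfrak p$. Let $w$ be the indicator function of the $x$ such that, for all $p\mid M$,
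$$x\not\equiv\infty\pmod{\mathfrak p}\qquad\text{and}\qquad x\equiv\infty\pmod{\mathfrak p'}.$$
Put $e_{M,D,\beta}=E_w^\Delta$, leaving $D_1$ implicit.

If $M>1$, then $w$ vanishes on $\mathbb P^1(\mathbb Q)$, so $e_{M,D,\beta}\in S_{2k}(M)$. If $M=1$, then $e_{1,D,\beta}$ is the normalized Eisenstein series $\mathcal E_{2k}$ of level one plus a cusp form.

**Lemma 4.1.** *For every $t\mid N/M$, we have $e_{M,D,\beta}(t\tau)\in\mathcal S_{2k}(N)$.*

*Proof.* Reindex the sum defining $E_w(tz)$ by $x'=(t\gamma:\delta)$. At a prime $\mathfrak q\mid t$, the ideal $t\gamma\mathcal O+\delta\mathcal O$ equals $\mathfrak a$ if $x'\equiv\infty\pmod{\mathfrak q}$, and equals $\mathfrak q\mathfrak a$ otherwise. Hence $E_w(tz)=E_{w'}(z)$ for some $w'\in W$, and Proposition 3.6 applies. ∎

### 4.2. Cycle integrals

Let $\mathcal Q(n,\beta)$ be the set of integral binary forms $q=[a,b,c]$ of discriminant $n$ with $M\mid a$ and $b\equiv\beta\pmod{2M}$. When $D_1\mid n$ and $q$ represents an integer $u$ prime to $D_1$, put $\chi_{D_1}(q)=\chi_{D_1}(u)$. For $G\in S_{2k}(M)$ and positive non-square $n$, set

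$$
S(G;n,\beta)=\sum_{q\in\mathcal Q(n,\beta)/\Gamma_0(M)}\chi_{D_1}(q)\int_{C_q}G(\tau)\,q(\tau,1)^{k-1}d\tau,
$$

where $C_q$ is the oriented closed geodesic of $q$. For $r$ prime to $M$, let $P(r)$ be the analogous sum over the primitive forms in $\mathcal Q(Dr^2,r\beta)$.

Every $G$ decomposes as $\sum_gG_g$. Here $g$ runs over the newforms of level dividing $M$, and $T_\ell G_g=a_\ell(g)G_g$ for $\ell\nmid M$. The next computation is that of Kohnen and Zagier [KZ], with a level and a genus character added.

**Proposition 4.2.** *There is a constant $c_k\ne0$ such that the Petersson product over $\Gamma_0(M)\backslash\mathbb H$ satisfies*

$$
\langle G,e_{M,D,\beta}\rangle=\frac{c_k\,D^{1/2-k}}{L^{(M)}(\chi_{D_1},k)\,L^{(M)}(\chi_{D_2},k)}\sum_gL^{(M)}(g,2k-1)\,S(G_g;D,\beta).
$$

*Proof.* We may assume that $G=G_g$. The rational points of $\mathbb P^1(F_0)$ contribute an Eisenstein series, which is orthogonal to $G$.

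The other points are $(1:-\xi)$, where $\xi=(-b+r\sqrt D)/2a$ for a unique $r\geq1$ and a unique primitive form $q=[a,b,c]$ of discriminant $Dr^2$. By Gauss's lemma, $\mathfrak a^{-1}$ is an integral ideal of norm $|a|$. So the term indexed by this point restricts to

$$
w(x)\,\chi_{D_1}(q)\,\frac{(\operatorname{Im}\tau)^{2s}}{q(\tau,1)^k\,|q(\tau,1)|^{2s}} .
$$

This is immediate when $a$ is prime to $D_1$, and the general case follows by $\mathrm{SL}_2(\mathbb Z)$-equivariance. We have $w(x)=1$ exactly when $\xi$ is integral at $\mathfrak p$ and not at $\mathfrak p'$ for every $p\mid M$. This means that $r$ is prime to $M$ and $q\in\mathcal Q(Dr^2,r\beta)$.

For large real $s$, unfold each $\Gamma_0(M)$-orbit and move the roots of $q$ to $0$ and $\infty$. In polar coordinates the Petersson product becomes

$$
\pm D^{1/2-k-s}\int_0^\pi(\sin\vartheta)^{2k-2+2s}d\vartheta\ \sum_{(r,M)=1}P(r)\,r^{1-2k-2s},
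$$

where the sign depends only on the convention for orientations.

For $\ell\nmid M$, sort the $\ell+1$ sublattices of index $\ell$ by the conductor of the restricted form. This gives

$$
a_\ell(g)P(r)=P(\ell r)+\begin{cases}
\ell^{k-1}\bigl(\chi_{D_1}(\ell)+\chi_{D_2}(\ell)\bigr)P(r)&\text{if }\ell\nmid r,\\
\ell^{2k-2}\bigl(\ell-\chi_D(\ell)\bigr)P(r/\ell)&\text{if }\ell\,\|\,r,\\
\ell^{2k-1}P(r/\ell)&\text{if }\ell^2\mid r.
\end{cases}
$$

Consequently

$$
\sum_{(r,M)=1}\frac{P(r)}{r^z}=\frac{S(G;D,\beta)\,L^{(M)}(g,z)}{L^{(M)}(\chi_{D_1},z-k+1)\,L^{(M)}(\chi_{D_2},z-k+1)}.\tag{4.1}
$$

The proposition follows by analytic continuation to $s=0$. ∎

Since $2k-1>k+\frac12$, Deligne's bound shows that $L^{(M)}(g,2k-1)\neq0$.

### 4.3. Separation of eigenforms

Only fundamental discriminants occur in Proposition 4.2, so it is not clear that the span of the forms $e_{M,D,\beta}$ is stable under Hecke operators. We separate the eigenforms by a mean square argument, of the kind used by Saha [Sa].

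Fix $D_1$. An *index* is a pair $(n,\beta)$ such that $n>0$, the quotient $n/D_1$ is an integer prime to $2ND_1$, and $\beta$ is a class modulo $2N$ with $\beta^2\equiv n\pmod{4N}$. It is *fundamental* if $n$ is squarefree. All but finitely many fundamental indices come from admissible pairs. Every index is uniquely of the form $(Dt^2,t\beta)$ with $(D,\beta)$ fundamental.

**Lemma 4.3.** *Suppose that $S(G;D,\beta)=0$ for all but finitely many fundamental indices. Then $S(G_g;n,\beta)=0$ for every $g$ and every index.*

*Proof.* For fixed $\beta$ and $r\geq1$, consider
$$
h_{g,\beta,r}(\tau)=\sum_{(n,\beta)\text{ an index},\ r^2\mid n}S(G_g;n,\beta)\,e^{2\pi in\tau}.
$$
This is the Shintani lift of $G_g$ attached to a periodic, $\Gamma_0(M)$-invariant function on the lattice of binary forms. By [Shn], it is a cusp form of weight $k+\frac12$ on some $\Gamma_1(R)$. We take $R$ divisible by $4ND_1r$ and independent of $g$ and $\beta$.

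Separating the forms by their content gives
$$S(G_g;Dt^2,t\beta)=\sum_{u\mid t}\chi_{D_1}(u)\,u^{k-1}P(t/u).$$
We combine this with (4.1), which also holds when $D_2=1$. Omitting the primes dividing $2ND_1$ on both sides, we get

$$
\sum_t\frac{S(G_g;Dt^2,t\beta)}{t^z}=S(G_g;D,\beta)\,\frac{L(g,z)}{L(\chi_{D_2},z-k+1)}.\tag{4.2}
$$

By Shimura's formula for $T(\ell^2)$ [Shm], this shows that $h_{g,\beta,r}$ has eigenvalue $a_\ell(g)$ for every prime $\ell\equiv1\pmod R$. These operators are self-adjoint.

Distinct newforms $g,g'$ of squarefree level and trivial character are not twists of each other. By Rankin–Selberg theory, their eigenvalues therefore differ at some prime $\ell\equiv1\pmod R$. Hence $h_{g,\beta,r}$ and $h_{g',\beta,r}$ are orthogonal.

Put $s_g(n,\beta)=n^{1/4-k/2}S(G_g;n,\beta)$. By the Rankin–Selberg method, the limit over indices
$$
m_r(g,g')=\lim_{T\to\infty}\frac1T\sum_{n\le T,\ r^2\mid n}\ \sum_\beta s_g(n,\beta)\,\overline{s_{g'}(n,\beta)}
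$$
exists and is a positive multiple of $\sum_\beta\langle h_{g,\beta,r},h_{g',\beta,r}\rangle$. Thus $m_r(g,g')=0$ for $g\ne g'$, and $m_1(g,g)=0$ only if $s_g=0$.

Let $\Sigma_g(T)$ be the sum of $|s_g|^2$ over the fundamental indices with $n\le T$. Then $\Sigma_g(T)\ll T$. By (4.2) and Deligne's bound,

$$
\sum_{n\le T,\ r^2\mid n}\ \sum_\beta|s_g(n,\beta)|^2\ll\sum_{t\geq1,\ r\mid t}t^\varepsilon\,\Sigma_g(T/t^2)\ll T\,r^{-2+\varepsilon}.\tag{4.3}
$$

This bound justifies Möbius inversion in the limit. The mean of $s_g\overline{s_{g'}}$ over the fundamental indices is therefore $\sum_r\mu(r)\,m_r(g,g')$, which vanishes for $g\ne g'$.

By hypothesis, $|\sum_gs_g|^2$ has mean zero over the fundamental indices. It follows that $\Sigma_g(T)=o(T)$ for each $g$. The first inequality of (4.3) with $r=1$ and dominated convergence now give $m_1(g,g)=0$. ∎

### 4.4. Non-vanishing

**Lemma 4.4.** *Let $g$ be a newform of weight $2k$ and level $M$. There are an admissible pair $(D_1,D_2)$ and a class $\beta$ with $S(g;D,\beta)\ne0$.*

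*Proof.* We use two known results.

- Since $M$ is squarefree and its prime factors split in $F_0$, Popa's formula [Po, Theorem 6.3.1] says that $|S(g;D,\beta)|^2$ is a non-zero multiple of $L(g\otimes\chi_{D_1},k)\,L(g\otimes\chi_{D_2},k)$.
- Prescribe the local components of a quadratic character at finitely many places, compatibly with root number $+1$ for the twist of $g$. Then infinitely many such twists have non-zero central value [FH, Theorem B].

Let $\omega$ be the Fricke eigenvalue of $g$, which is $1$ if $M=1$. For a fundamental discriminant $D'$ prime to $M$ and of sign $(-1)^k$, the root number of $g\otimes\chi_{D'}$ is $\omega\chi_{D'}(M)$.

So we can choose $D_1\neq1$ of sign $(-1)^k$ and prime to $2N$, with $\chi_{D_1}(M)=\omega$ and $L(g\otimes\chi_{D_1},k)\ne0$. We then choose $D_2\ne1$ prime to $D_1$, with the same local components as $D_1$ at infinity and at the primes dividing $2N$, and with $L(g\otimes\chi_{D_2},k)\ne0$. The pair $(D_1,D_2)$ is admissible. ∎

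**Theorem 4.5.** *Let $k\in\{2,3\}$ and let $N$ be squarefree, with $N>1$ if $k=3$. Then $\mathcal S_{2k}(N)=M_{2k}(N)$.*

*Proof.* First take $M=1$, fix $D_1$, and let $D\to\infty$. For $G\in S_{2k}(1)$, Hecke's bound in weight $k+\frac12$ gives $S(G_g;D,\beta)\ll D^{k/2+1/4}$. By Proposition 4.2,
$$\langle G,e_{1,D,\beta}\rangle\ll D^{3/4-k/2}\longrightarrow0 .$$
Hence $e_{1,D,\beta}\to\mathcal E_{2k}$. By Lemma 4.1, $\mathcal S_{2k}(N)$ contains $\mathcal E_{2k}(t\tau)$ for every $t\mid N$. These forms span the Eisenstein subspace.

Now let $M\mid N$, and let $U_M\subset S_{2k}(M)$ be the span of the cuspidal parts of all the forms $e_{M,D,\beta}$. By Lemma 4.1 and the previous step, $u(t\tau)\in\mathcal S_{2k}(N)$ for every $u\in U_M$ and every $t\mid N/M$.

Suppose that $G\in S_{2k}(M)$ is orthogonal to $U_M$. By Proposition 4.2, Lemma 4.3 applies to $\sum_gL^{(M)}(g,2k-1)G_g$ for every choice of $D_1$. So $S(G_g;D,\beta)=0$ for all $g$ and all admissible data. If $g$ has level exactly $M$, then $G_g$ is a multiple of $g$, and Lemma 4.4 forces $G_g=0$. Thus $G$ is orthogonal to every newform of level $M$, which shows that $U_M$ contains these newforms.

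We conclude that $\mathcal S_{2k}(N)$ contains $g(t\tau)$ for every newform $g$ of level $M\mid N$ and every $t\mid N/M$. By Atkin–Lehner theory these forms span $S_{2k}(N)$. ∎

## References

[Bh] M. Bhargava, *The geometric sieve and the density of squarefree values of invariant polynomials*, arXiv:1402.0031.

[BL] G. Bogo and Y. Li, *Span of restriction of Hilbert theta functions*, Pure Appl. Math. Q. 19 (2023).

[Br] R. Branchereau, *Diagonal restriction of Eisenstein series and Kudla–Millson theta lift*, arXiv:2211.11698.

[Ek] T. Ekedahl, *An infinite version of the Chinese remainder theorem*, Comment. Math. Univ. St. Paul. 40 (1991).

[FH] S. Friedberg and J. Hoffstein, *Nonvanishing theorems for automorphic L-functions on GL(2)*, Ann. of Math. 142 (1995).

[He] E. Hecke, *Analytische Funktionen und algebraische Zahlen II*, Abh. Math. Sem. Univ. Hamburg 3 (1924).

[KZ] W. Kohnen and D. Zagier, *Modular forms with rational periods*, in Modular Forms (Durham, 1983), Ellis Horwood, 1984.

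[Ku] S. Kudla, *Seesaw dual reductive pairs*, in Automorphic Forms of Several Variables, Progr. Math. 46, Birkhäuser, 1984.

[KR] S. Kudla and S. Rallis, *On the Weil–Siegel formula*, J. Reine Angew. Math. 387 (1988).

[Li] Y. Li, *Restriction of coherent Hilbert Eisenstein series*, Math. Ann. 368 (2017).

[Po] A. Popa, *Central values of Rankin L-series over real quadratic fields*, Compos. Math. 142 (2006).

[Sa] A. Saha, *Siegel cusp forms of degree 2 are determined by their fundamental Fourier coefficients*, Math. Ann. 355 (2013).

[Shm] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).

[Shn] T. Shintani, *On construction of holomorphic cusp forms of half integral weight*, Nagoya Math. J. 58 (1975).

[Si] C. L. Siegel, *Über die analytische Theorie der quadratischen Formen III*, Ann. of Math. 38 (1937).

[Ya] T. Yang, *CM number fields and modular forms*, Pure Appl. Math. Q. 1 (2005).
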